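\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tqed}{\leavevmode\unskip\nobreak\hfill$\triangleleft$}

\begin{document}

\title[Equivariant Bott periodicity at height $n$]{Equivariant Bott periodicity at height $n$\\ for elementary abelian $2$-groups and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

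\begin{abstract}
We determine all representation-graded periodicities and all twists of Borel $G$-equivariant Morava $E$-theory and of its real form $E^{hC_2}$, at the prime $2$ and every height $n$, for $G$ an elementary abelian $2$-group or any product of orthogonal groups. It follows that a tensor product of $n+2$ virtual real vector bundles of even rank, over any space, is $E^{hC_2}$-orientable.
\end{abstract}

\maketitle

\section{Introduction}

Fix a height $n\geq 1$. Let $E$ be Morava $E$-theory of height $n$ at the prime $2$, and let $EO=E^{hC_2}$ be its fixed points under the formal inverse. For $n=1$ these are the $2$-completions of $KU$ and $KO$. This paper determines what becomes of equivariant Bott periodicity at height $n$. Let $G$ be an elementary abelian $2$-group, or more generally a product of orthogonal groups. We prove that $V\in RO(G)$ is a period of Borel $G$-equivariant $EO$-theory if and only if its character satisfies
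\[
\chi_V(g)\equiv 0 \pmod{2^{n+2}}\qquad\text{whenever } g^2=1,
\]
and we find the corresponding criterion for $E$. We also prove that every twist of either theory comes from a representation sphere. If $A$ is elementary abelian and $\m\subset RO(A)$ is the ideal of elements of even dimension, then the groups of twists are
\[
\Pic(EO;BA)\cong RO(A)/\m^{n+2},\qquad \Pic(E;BA)\cong RO(A)/(2,\m^{n+2}).
\]

At height $1$ much more is known. The periods are given by $\mathrm{Spin}^c$ and $\mathrm{Spin}$ representations \cite{Atiyah}, and the geometric twists were described by Donovan--Karoubi \cite{DK}. Hu--Kriz \cite{HuKriz} used the periods to compute the groups $\pi_\star KU_A$, and Balderrama \cite{Balderrama} determined the full structure of $\pi_\star KU_A$ and $\pi_\star KO_A$, with equivariant elliptic cohomology and higher heights as the stated motivation. At general heights, Heard--Li--Shi \cite{HLS} proved $\Pic(EO)\cong\bbZ/2^{n+2}$, which is the case of the trivial group. Mathew--Stojanoska \cite[Theorem 4.2.4]{MS} showed that the ring spectrum $E^{BA}$ has Picard group $\bbZ/2$; this sees only the twists finitely built from the trivial one. Periods in $RO(F)$, for a finite group $F$ acting on $E$ through the Morava stabilizer group, are studied in \cite{DHLLSWX}.

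As the orthogonal groups are universal, our results also concern vector bundles over arbitrary spaces. Kitchloo--Wilson \cite{KW} proved that $2^{n+1}V$ is orientable for real Johnson--Wilson theory $ER(n)$, for any real vector bundle $V$; see \cite{DLS} for other higher real $K$-theories. Kitchloo--Lorman--Wilson \cite[Section 6]{KLW} showed that this multiple is sharp and asked for an orientability criterion in closed form, noting that $w_1=w_2=w_4=0$ is suggested for $n=2$. We answer the version of this question for $EO$ and representations of $G$: the criterion is that $w_i=0$ for $0<i<2^{n+1}$. In particular, a tensor product of $n+2$ virtual bundles of even rank is always $EO$-orientable, and $n+1$ factors do not suffice. An odd-primary statement of this kind, at height $p-1$, is due to Chatham \cite[Corollary 1.5]{Chatham}.

We never construct a periodicity class. We bound the group of twists from above and the image of $RO(A)$ from below, and the two bounds agree. This is the strategy of \cite{HLS}, and it rests on the Real orientation of Hahn--Shi \cite{HS}. Following a Thom class through a descent spectral sequence is the method of \cite{KW}. The quadratic equation satisfied by its differential, and the induction over cyclic factors in Lemma \ref{lem:complex}, are versions of arguments in \cite{MS}. The new ingredients are a count of the solutions of that equation (Proposition \ref{prop:count}) and a splitting principle for twists (Lemma \ref{lem:split}).

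We do not compute the coefficient groups in all degrees. Subsection \ref{ssec:other} shows that the normal form which makes this possible at height $1$ does not exist for $n\geq 2$. The results for elementary abelian groups are collected in Subsection \ref{ssec:sumA}, and those for orthogonal groups in Subsection \ref{ssec:sumG}.

\subsection{Conventions}\label{ssec:conv}

The following notation and facts are used throughout.

(1)~~ We take $E$ to be the Lubin--Tate spectrum of the Honda formal group over $\bbF_{2^n}$, and write $E_0=\pi_0E$. The symbol $C_2$ is reserved for the group acting on $E$. It acts by $\mathbb{E}_\infty$ maps, and trivially on $E_0$. We write $\sigma$ for its sign representation and $\rho=1+\sigma$. We abbreviate $\binom{r}{\leq m}=\sum_{i\leq m}\binom{r}{i}$.

(2)~~ Let $R$ be $E$ or $EO$. A \emph{twist} of $R$ over a space $X$ is a local system of invertible $R$-modules on $X$. Equivalence classes of twists form a group $\Pic(R;X)$, written additively. A virtual real vector bundle $V$ gives a twist $J(V)=R\otimes S^V$, additively in $V$, and $V$ is $R$-orientable if and only if $J(V-\dim V)=0$. For a compact Lie group $G$, we call $V\in RO(G)$ a \emph{period} of $R$ if $J(V)=0$ over $BG$. Equivalently, the Borel $G$-spectrum $F(EG_+,R)$ has an invertible class in degree $V$.

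(3)~~ To treat both theories at once, call a space $Y$ with a map to $BC_2$ a \emph{Real space}. Then $E$ defines a local system of rings on $Y$. We write $P(Y)$ for the group of invertible modules over it, again called twists, and $L^\ast(Y)$ for the cohomology of $Y$ with coefficients in a twist $L$. If $X$ has the constant map to $BC_2$, then
\[
P(X)=\Pic(E;X),\qquad P(X\times BC_2)=\Pic(EO;X),
\]
the latter by descent along the faithful Galois extension $EO\to E$ \cite{MM,HLS}. Every stalk of a twist is $E$ or $\Sigma E$ \cite{BR}. If $Y$ is connected, then $L$ is trivial if and only if it has a \emph{Thom class}, meaning an element of $L^0(Y)$ which generates the stalk at one point, and hence at every point.

(4)~~ By \cite{HS}, $E$ is Real oriented, there is a unit $\bar u\in\pi_\rho^{C_2}E$, the map $\pi_0EO\to E_0$ is an isomorphism, and $\pi_{-1}EO=0$. In particular $J(\rho)=0$ in $P(BC_2)$. The determinant makes $BO(2)$ a Real space, namely the Borel construction of complex conjugation on $\bbC P^\infty$. The orientation and $\bar u$ give a class $x\in E^0(BO(2))$ restricting to a coordinate on $\bbC P^\infty$. Thus each Real line bundle $\ell$ on a Real space $Y$ has a class $x(\ell)\in E^0(Y)$, which vanishes on points.

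(5)~~ Let $u_k\in E_0$ be the coefficient of $x^{2^k}$ in the $2$-series $[2](x)$, so that $u_0=2$, and let $I_k=(u_0,\ldots,u_{k-1})$. For $0\leq k\leq n$, the ring $E_0/I_k$ is a domain in which $u_k\neq 0$, and $[2](x)$ is a power series in $x^{2^k}$ modulo $I_k$. Moreover $E_0/I_n$ is a field.

(6)~~ We use the Leray--Hirsch theorem in the following form. Let $f\colon Y'\to Y$ be a map of Real spaces with $Y$ connected and with fiber $F$, and let $c_1,\ldots,c_d\in E^0(Y')$ restrict to a basis of $E^\ast(F)$. For every twist $L$ on $Y$, these classes define a map $L^{\oplus d}\to f_\ast f^\ast L$, which is an equivalence on stalks. Hence $L^\ast(Y')=\bigoplus_i L^\ast(Y)\,c_i$.

\section{Elementary abelian \texorpdfstring{$2$}{2}-groups}

In this section $A=O(1)^r$, with coordinate characters $\lambda_1,\ldots,\lambda_r$, and $\m\subset RO(A)$ is the ideal of elements of even dimension.

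\subsection{Summary}\label{ssec:sumA}

We first state the result and make it explicit.

\begin{theorem}\label{thm:A}
The homomorphism $J$ induces isomorphisms
\[
RO(A)/\m^{n+2}\cong\Pic(EO;BA),\qquad RO(A)/(2,\m^{n+2})\cong\Pic(E;BA).
\]
\tqed
\end{theorem}

Subsections \ref{ssec:equation}--\ref{ssec:hfpss} bound the two groups of twists, and Subsection \ref{ssec:counting} completes the proof. The descriptions below follow from Lemma \ref{lem:RO} and its proof.

\subsubsection{Twists}
The elements $e_S=\prod_{j\in S}(1-\lambda_j)$, for $S\subset\{1,\ldots,r\}$, form a basis of $RO(A)$. In this basis,
\begin{equation}\label{eq:groups}
\Pic(EO;BA)=\bigoplus_{|S|\leq n+1}\bbZ/2^{n+2-|S|}\{e_S\},\qquad \Pic(E;BA)=\bigoplus_{|S|\leq n+1}\bbZ/2\{e_S\}.
\end{equation}

\subsubsection{Periods}
The periods of $EO$ are spanned by the representations
\[
2^i\sum_{\lambda\in H}\lambda,\qquad i+\operatorname{rank}H\geq n+2,
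\]
where $H$ ranges through the subgroups of the character group of $A$. The periods of $E$ are spanned by these together with $2RO(A)$.

\begin{ex}
For $n=1$, the subgroups of rank $0,1,2,3$ give, up to sign and multiples of $8$, the degrees of the Bott classes $\beta^4$, $\tau_\lambda^4$, $\tau_H$, $\tau_E$ of \cite{Balderrama}. For $n=2$, the regular representation of $A$ is a period of $E$ when $r=4$, but not when $r=3$.
\tqed
\end{ex}

\subsection{The representation ring}

We begin by identifying the two ideals in Theorem \ref{thm:A}.

\begin{lemma}\label{lem:RO}
Let $V=\sum_S c_Se_S\in RO(A)$. The following are equivalent:
\begin{enumerate}
\item $V\in\m^{n+2}$;
\item $2^{n+2}$ divides $2^{|S|}c_S$ for all $S$;
\item $2^{n+2}$ divides $\chi_V(a)$ for all $a\in A$;
\item $2^{n+2}$ divides $\dim V$, and $w_i(V)=0$ for $0<i<2^{n+1}$.
\end{enumerate}
The following are also equivalent:
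\begin{enumerate}
\item[(5)] $V\in(2,\m^{n+2})$;
\item[(6)] $c_S$ is even whenever $|S|\leq n+1$;
\item[(7)] $\dim V^D$ is even for every subgroup $D\subset A$ of rank at most $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $\m$ is generated by $2$ and the $1-\lambda_j$, and $(1-\lambda_j)^2=2(1-\lambda_j)$. So $\m^{n+2}$ is spanned by the $2^ie_S$ with $i+|S|\geq n+2$. This gives (1)$\Leftrightarrow$(2) and (5)$\Leftrightarrow$(6). The same argument applies with $1+\lambda_j$ in place of $1-\lambda_j$.

Let $a_T\in A$ be the element with $\lambda_j(a_T)=-1$ exactly when $j\in T$. Then $\chi_V(a_T)=\sum_{S\subset T}2^{|S|}c_S$, and induction on $|T|$ gives (2)$\Leftrightarrow$(3).

For (2)$\Rightarrow$(4), put $t_j=w_1(\lambda_j)$ and $t_T=\sum_{j\in T}t_j$. Fix a nonempty set $S$ and $j\in S$. The polynomial $f(X)=\prod(X+t_T)$, with the product taken over the subsets $T\subset S$ of even size, is additive, as its roots form an $\bbF_2$-vector space. Hence
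\[
w(e_S)=\frac{f(1)}{f(1+t_j)}=\frac{f(1)}{f(1)+f(t_j)}.
\]
As $f(t_j)$ is homogeneous of degree $2^{|S|-1}$, the class $w(2^ie_S)$ agrees with $1$ in degrees below $2^{i+|S|-1}$. This gives (4).

For (4)$\Rightarrow$(3), let $a\neq 1$, and let $q\in\bbZ$ be the multiplicity of the sign character in $V|_{\langle a\rangle}$. The total Stiefel--Whitney class restricts to $(1+t)^q$, so $2^{n+1}$ divides $q$. Now use $\chi_V(a)=\dim V-2q$.

Restriction to a subgroup $D$ preserves condition (5). If $D$ has rank at most $n+1$, then (6) for $D$ says that $V|_D\in 2RO(D)$. Thus (5)$\Rightarrow$(7). Finally, for the coordinate subgroup $D=O(1)^T$ we have $\dim V^D=\sum_{S\subset T}c_S$, so (7)$\Rightarrow$(6) by induction on $|T|$.
\end{proof}

In particular,
\begin{equation}\label{eq:orders}
\log_2|RO(A)/\m^{n+2}|=\sum_{m=0}^{n+1}\binom{r}{\leq m},\qquad \log_2|RO(A)/(2,\m^{n+2})|=\binom{r}{\leq n+1}.
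\end{equation}

\subsection{A quadratic equation}\label{ssec:equation}

Put $x_j=x(\lambda_j\otimes\bbC)$. By \cite[Section 5]{HKR}, $E^\ast(BA)$ is concentrated in even degrees, and
\[
B_r:=E^0(BA)=E_0[[x_1,\ldots,x_r]]/([2](x_1),\ldots,[2](x_r))
\]
is free over $E_0$ on the monomials in which all exponents are less than $2^n$. In particular, $u_k$ is a nonzerodivisor in $B_r/I_k$. For $0\leq k\leq n$, define
\[
\Lambda_k(r)=\{y\in B_r/I_k: y^2=u_ky\}.
\]
For $k\geq1$ this is a group under addition. The bijection $y\mapsto 1-y$ identifies $\Lambda_0(r)$ with the group of square roots of $1$ in $B_r$, so that $\Lambda_0(r)$ has the group law $y+y'-yy'$.

\begin{prop}\label{prop:count}
For $0\leq k\leq n$ we have $\log_2|\Lambda_k(r)|\leq\binom{r}{\leq n-k}$.
\end{prop}

\begin{proof}
We have $\Lambda_k(0)=\{0,u_k\}$, as $E_0/I_k$ is a domain. We have $\Lambda_n(r)=\{0,u_n\}$, as $B_r/I_n$ is local and $u_n$ is a unit. By Pascal's rule, it now suffices to prove for $k<n$ that
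\[
|\Lambda_k(r+1)|\leq|\Lambda_k(r)|\cdot|\Lambda_{k+1}(r)|.
\]
Write $D=B_r/I_k$ and $x=x_{r+1}$, and let $N$ be the kernel of the homomorphism $\Lambda_k(r+1)\to\Lambda_k(r)$ which sets $x=0$. We shall embed $N$ in $\Lambda_{k+1}(r)$.

Put $z=x^{2^k}$. Modulo $I_k$ we have $[2](x)=g(z)$, where $g(z)=u_kz+u_{k+1}z^2+\cdots$. Thus
\[
B_{r+1}/I_k=\bigoplus_{0\leq i<2^k}x^iD',\qquad D'=D[[z]]/(g).
\]
If $y\in\Lambda_k(r+1)$, then $u_k^{2^k-1}y=y^{2^k}$. This lies in $D'$, trivially for $k=0$ and by additivity of Frobenius for $k\geq1$. As $u_k$ is a nonzerodivisor, $y\in D'$.

An element of $N$ is therefore represented by a series $y=bz^j+O(z^{j+1})$ in $D[[z]]$, with $j\geq1$ and $b$ possibly zero, such that
\[
y^2-u_ky=gh\qquad\text{for some } h\in D[[z]].
\]
As $u_k$ is a nonzerodivisor in $D$, the terms of degree at most $j$ give $h=-bz^{j-1}+O(z^j)$. The coefficient of $z^{j+1}$ then gives the following identities in $D/u_k=B_r/I_{k+1}$, which has characteristic $2$:
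\begin{equation}\label{eq:coeff}
b^2=u_{k+1}b\quad\text{if } j=1,\qquad\qquad u_{k+1}b=0\quad\text{if } j\geq 2.
\end{equation}
Adding a multiple of $g$ to $y$ changes the coefficient of $z$ by a multiple of $u_k$. So the first identity shows that taking this coefficient defines a map $N\to\Lambda_{k+1}(r)$. It is a homomorphism, also for $k=0$, as a product of two series without constant term has no linear term.

Suppose that $y$ is in its kernel. Then the coefficient $b$ above is divisible by $u_k$. For $j=1$ this is the hypothesis, and for $j\geq2$ it follows from \eqref{eq:coeff}, as $u_{k+1}$ is a nonzerodivisor in $D/u_k$. Writing $b=u_kc$, we may replace $y$ by $y-cz^{j-1}g$ and so increase $j$. These corrections converge $z$-adically. Hence $y\in(g)$, and the map is injective.
\end{proof}

\subsection{Twists of \texorpdfstring{$E$}{E}}

Adding a factor $O(1)$ to $A$ has a similar effect on twists.

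\begin{lemma}\label{lem:complex}
We have $\log_2|\Pic(E;BA)|\leq\binom{r}{\leq n+1}$.
\end{lemma}

\begin{proof}
For $r=0$ the group is $\Pic(E)=\bbZ/2$. By Pascal's rule and Proposition \ref{prop:count}, it suffices to embed the kernel of the restriction
\[
\Pic(E;BA\times BO(1))\to\Pic(E;BA)
\]
in $\Lambda_0(r)$. Let $L$ be in this kernel, and let $M$ be its spectrum of sections over $BA$. This is a free $E^{BA}$-module on a Thom class $U$, with a linear action of $O(1)$. The generator of $O(1)$ sends $U$ to $\epsilon U$, where $\epsilon\in B_r$ satisfies $\epsilon^2=1$. The element $\epsilon$ is independent of $U$ and multiplicative in $L$.

Suppose $\epsilon=1$. Then $\pi_\ast M$ is even and torsion-free with trivial action, so $H^s(O(1);\pi_tM)$ vanishes unless $s$ and $t$ are both even. The homotopy fixed point spectral sequence collapses, and $U$ lifts to $\pi_0M^{hO(1)}=L^0(BA\times BO(1))$. Thus $L$ is trivial.
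\end{proof}

\subsection{The HFPSS}\label{ssec:hfpss}

We next descend to $EO$ using the homotopy fixed point spectral sequence (HFPSS) for $C_2$. Put $q_k=2^{k+1}-1$. In integer degrees, the computation of Hahn--Shi \cite[Theorem 1.2]{HS}, which builds on \cite{HuKrizReal}, reads as follows. We have
\[
H^\ast(C_2;\pi_\ast E)=E_0[v^{\pm1},\alpha]/(2\alpha),
\]
where $v=\bar u^2u_{2\sigma}\in H^0(C_2;\pi_4E)$ and $\alpha=\bar ua_\sigma\in H^1(C_2;\pi_2E)$. The elements of $E_0$, together with $\alpha$ and $v^{2^n}$, are permanent cycles, and the differentials are generated multiplicatively by
\begin{equation}\label{eq:diff}
d_{q_k}(v^{2^{k-1}})=c_ku_k\alpha^{q_k},\qquad 1\leq k\leq n.
\end{equation}
Here $c_k\in E_0^\times$ accounts for the choice of a generator of $I_{k+1}/I_k$.

The classes $x_j$ are defined over $BA\times BC_2$. By Leray--Hirsch, $E^{BA}$ is $C_2$-equivariantly a free $E$-module on monomials in the $x_j$. Its HFPSS, which we denote by $\cE_q^{s,t}$, is therefore obtained from that of $E$ by tensoring with $B_r$ over $E_0$. In particular $B_r$ consists of permanent cycles.

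\begin{lemma}\label{lem:pages}
Let $q\geq2$. The group $\cE_q^{q,q-1}$ vanishes unless $q=q_k$ for some $1\leq k\leq n$. In that case it is a free $B_r/I_k$-module on a class $z_k$ satisfying $d_q(z_k)=u_kz_k^2$, and $z_k^2$ also generates a free $B_r/I_k$-module.
\end{lemma}

\begin{proof}
We claim that for $q_{k-1}<q\leq q_k$, the page $\cE_q$ agrees in filtrations $s\geq q_{k-1}$ with
\[
(B_r/I_k)[v^{\pm2^{k-1}},\alpha].
\]
This holds for $k=1$. Assume it for $k$ and some $q$ in this range. The permanent cycle $\alpha$ acts injectively on all possible targets of $d_q$, so $d_q$ is determined by its effect in high filtration. Thus $d_q=0$ if $q<q_k$. By \eqref{eq:diff}, the differential $d_{q_k}$ is injective on the terms involving odd powers of $v^{2^{k-1}}$ in filtrations $s\geq q_k$, and its image there consists of the multiples of $u_k$ among the terms involving even powers. This proves the claim by induction. As $u_n$ is a unit, it also shows that $\cE_q$ vanishes in filtrations $s\geq q_n$ when $q>q_n$.

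The monomial $v^j\alpha^q$ has stem $4j+q$. If this is $-1$ and $2^{k-1}$ divides $j$, then $2^{k+1}$ divides $q+1$. For $q_{k-1}<q\leq q_k$ this forces $q=q_k$. Now take $z_k=c_kv^{-2^{k-1}}\alpha^{q_k}$ and apply the Leibniz rule.
\end{proof}

\begin{prop}\label{prop:real}
The kernel of $\Pic(EO;BA)\to\Pic(E;BA)$ has order at most $\prod_{k=0}^n|\Lambda_k(r)|$.
\end{prop}

\begin{proof}
Call this kernel $F_0$, and regard $L\in F_0$ as a twist on $BA\times BC_2$. Its spectrum $M$ of sections over $BA$ is a $C_2$-equivariant $E^{BA}$-module. Nonequivariantly it is free on a Thom class $U$, unique up to $B_r^\times$. The generator of $C_2$ sends $U$ to $\epsilon U$ with $\epsilon^2=1$. As $C_2$ acts trivially on $B_r$, this defines a homomorphism $F_0\to\Lambda_0(r)$. Let $F_1$ be its kernel.

For $L\in F_1$, the class $U$ lies on the second page of the HFPSS of $M$, which is a module over $\cE$. If $U$ survives to page $q$, then that page is a free $\cE_q$-module on $U$, by induction on $q$. Hence
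\[
d_q(U)=yU\qquad\text{for a unique } y\in\cE_q^{q,q-1}.
\]
The class $y$ is independent of the choice of $U$, as $B_r$ consists of permanent cycles. It is additive in $L$ by the Leibniz rule, as a product of Thom classes is a Thom class for the tensor product.

By Lemma \ref{lem:pages}, $y=0$ unless $q=q_k$ for some $1\leq k\leq n$. In that case $y=bz_k$ with $b\in B_r/I_k$, and
\[
0=d_qd_q(U)=(d_q(y)+y^2)U=(u_kb+b^2)z_k^2U.
\]
Thus $b\in\Lambda_k(r)$. We obtain subgroups $F_1\supset F_2\supset\cdots\supset F_{n+1}$, where $F_k$ consists of the twists for which $U$ survives to page $q_k$, together with embeddings $F_k/F_{k+1}\subset\Lambda_k(r)$.

If $L\in F_{n+1}$, then $U$ is a permanent cycle. The HFPSS of $M$ is then isomorphic to $\cE$, so it degenerates at a finite page and converges strongly. Hence $U$ lifts to $\pi_0M^{hC_2}=L^0(BA\times BC_2)$, and $L$ is trivial.
\end{proof}

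\subsection{Counting}\label{ssec:counting}

The lower bound comes from the trivial group.

\begin{lemma}\label{lem:lower}
Every period of $EO$ in $RO(A)$ lies in $\m^{n+2}$.
\end{lemma}

\begin{proof}
For $a\in A$, let $C_2\to A\times C_2$ be the graph of the homomorphism sending the generator to $a$. This gives a map of Real spaces $BC_2\to BA\times BC_2$. It pulls $V\in RO(A)$ back to $p+q\sigma$, where $p-q=\chi_V(a)$. As $J(\rho)=0$, it pulls $J(V)$ back to $\chi_V(a)J(1)$. The element $J(1)=\Sigma EO$ of $P(BC_2)=\Pic(EO)$ has order $2^{n+2}$ by \cite{HLS}. So if $V$ is a period, then it satisfies condition (3) of Lemma \ref{lem:RO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $C$ be the image of $\Pic(EO;BA)\to\Pic(E;BA)$, and let $J$ denote the homomorphism to $\Pic(EO;BA)$. By Lemma \ref{lem:lower}, Propositions \ref{prop:real} and \ref{prop:count}, and Lemma \ref{lem:complex}, in that order,
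\begin{align*}
\log_2|RO(A)/\m^{n+2}|&\leq\log_2|\operatorname{Im}J|\leq\log_2|\Pic(EO;BA)|\\
&\leq\log_2|C|+\sum_{m=0}^{n}\binom{r}{\leq m}\leq\sum_{m=0}^{n+1}\binom{r}{\leq m}.
\end{align*}
By \eqref{eq:orders} the two ends agree, so every inequality is an equality. Hence $J$ is surjective with kernel $\m^{n+2}$.

It also follows that $\log_2|C|=\binom{r}{\leq n+1}$, and so $C=\Pic(E;BA)$ by Lemma \ref{lem:complex}. Thus $RO(A)\to\Pic(E;BA)$ is surjective and kills $\m^{n+2}$. It kills $2RO(A)$, as $E$ is complex oriented and $2$-periodic. By \eqref{eq:orders} it kills nothing more.
\end{proof}

\subsection{Other degrees}\label{ssec:other}

Theorem \ref{thm:A} reduces the $RO(A)$-graded coefficients to the finitely many degrees listed in \eqref{eq:groups}. At height $1$, Hu--Kriz \cite{HuKriz} split each such degree into pieces pulled back from factors of $A$ of rank at most $2$, and the coefficients then follow from the K\"unneth theorem. Call a class in $\Pic(E;BA)$ \emph{decomposable} if it is a sum of classes pulled back from the two factors of a nontrivial splitting $A=A_1\times A_2$.

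\begin{prop}
If $n\geq2$, then the proportion of decomposable classes in $\Pic(E;BA)$ tends to $0$ as $r\to\infty$.
\end{prop}

\begin{proof}
Fix a splitting into factors of ranks $j$ and $r-j$, and choose coordinates adapted to it. The classes which it decomposes are spanned by the $e_S$ with $S$ contained in one of the two blocks. There are $j(r-j)(r-2)/2$ sets of size $3$ meeting both blocks. By \eqref{eq:groups}, these classes therefore form a subgroup of index at least $2^{j(r-j)(r-2)/2}$. There are at most $4\cdot2^{2j(r-j)}$ splittings with these ranks. The proportion is thus at most $4\sum_{0<j<r}2^{-j(r-j)(r-6)/2}$.
\end{proof}

\section{Orthogonal groups}

In this section $G=O(m_1)\times\cdots\times O(m_s)$, and $A\subset G$ is the subgroup of diagonal matrices. We write $V_i$ for the standard representation of $O(m_i)$.

\subsection{Summary}\label{ssec:sumG}

Theorem \ref{thm:A} is the case $m_1=\cdots=m_s=1$ of the following.

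\begin{theorem}\label{thm:G}
The homomorphisms $J\colon RO(G)\to\Pic(EO;BG)$ and $J\colon RO(G)\to\Pic(E;BG)$ are surjective, and their kernels and targets are as described in \ref{sss:periods} and \ref{sss:twists}.
\tqed
\end{theorem}

The main step is to show that twists are detected on $A$. This occupies Subsections \ref{ssec:tori} and \ref{ssec:split}, and the proofs are completed in Subsection \ref{ssec:end}.

\subsubsection{Periods}\label{sss:periods}
For $V\in RO(G)$, the following are equivalent:
\begin{enumerate}
\item $V$ is a period of $EO$;
\item $2^{n+2}$ divides $\chi_V(g)$ for every $g\in G$ with $g^2=1$;
\item $2^{n+2}$ divides $\dim V$, and $w_i(V)=0$ for $0<i<2^{n+1}$.
\end{enumerate}
Moreover, $V$ is a period of $E$ if and only if $\dim V^D$ is even for every elementary abelian $2$-subgroup $D\subset G$ of rank at most $n+1$, including the trivial subgroup.

\subsubsection{Twists}\label{sss:twists}
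Let $d=(d_1,\ldots,d_s)$ range through the tuples with $0\leq d_i\leq m_i$ and $|d|=\sum d_i\leq n+1$. Put $\gamma_d=\prod_i\gamma^{d_i}(V_i-m_i)$, where the $\gamma^j$ are Grothendieck's operations. Then
\[
\Pic(EO;BG)=\bigoplus_d\bbZ/2^{n+2-|d|}\{\gamma_d\},\qquad\Pic(E;BG)=\bigoplus_d\bbZ/2\{\gamma_d\}.
\]

\subsubsection{Vector bundles}
Theorem \ref{thm:G} decides which constructions on real vector bundles have Thom isomorphisms over every base. The basic example is the following.

\begin{cor}\label{cor:cube}
Let $\xi_1,\ldots,\xi_{n+2}$ be formal differences of real vector bundles over any space $X$, each of even virtual rank. Then $J(\xi_1\otimes\cdots\otimes\xi_{n+2})=0$ in $\Pic(EO;X)$. In particular, this product is $EO$-orientable. A product of $n+1$ such bundles need not be orientable, even for $E$.
\tqed
\end{cor}

\begin{ex}
Take $\xi_1=V-\dim V$, and let the remaining factors be trivial of rank $2$. We find that $2^{n+1}V$ is $EO$-orientable, as in \cite{KW}. Taking $X=BK$, we find for every compact Lie group $K$ that a product of $n+2$ even-dimensional elements of $RO(K)$ is a period of $EO$.
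\tqed
\end{ex}

\begin{rmk}
The criterion by Stiefel--Whitney classes concerns the universal bundles over $BG$. We do not claim that the vanishing of these classes orients an arbitrary vector bundle.
\tqed
\end{rmk}

\subsection{Real tori}\label{ssec:tori}

For a Real space $Y$, let $Y[j]\to Y$ be the bundle with fiber $(\bbC P^\infty)^j$ associated to complex conjugation. Thus $Y[1]=Y\times_{BC_2}BO(2)$. Each point of $(\bbR P^\infty)^j$ gives a section $Y\to Y[j]$, and these sections are all homotopic. From now on, $Y_0$ denotes either a point or $BC_2$, according to whether we consider $E$ or $EO$.

\begin{lemma}\label{lem:tori}
The restriction $P(BA\times Y_0[j])\to P(BA\times Y_0)$ is injective.
\end{lemma}

\begin{proof}
Put $Y=BA\times Y_0$. By Leray--Hirsch, $E^1(Y)$ is a sum of copies of $\pi_{-1}E$ or of $\pi_{-1}EO$, so it vanishes. The standard cells of $(\bbC P^\infty)^j$ are discs in the representations $i\rho$. Hence $Y[j]$ is built from $Y$ by attaching disc bundles $D(i\rho)\to Y$ along their sphere bundles $S(i\rho)$.

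Let $L$ be a twist on $Y[j]$ which is trivial on $Y$. The center of each cell is a real point, so $L$ is trivial on each disc bundle. The obstruction to extending a Thom class over such a bundle lies in
\[
L^1(D(i\rho),S(i\rho))\cong E^1(Y)=0,
\]
where we have used $J(\rho)=0$. A Thom class on $Y$ therefore extends compatibly to all stages, and then to $Y[j]$ by the Milnor sequence.
\end{proof}

\subsection{A splitting principle}\label{ssec:split}

The complexification of a real vector bundle has a Real projective bundle. We shall cut this into two pieces, over which the bundle splits off a real line and a Real line respectively.

Fix $m\geq2$, and let $K=O(m)\times C_2$ act on $\bbC P^{m-1}$, with $C_2$ acting by conjugation. The real parts of the unit vectors in a complex line form an ellipse, possibly degenerate. Considering its axes shows that the line is spanned by $\cos\theta\,f_1+i\sin\theta\,f_2$ for an orthonormal pair $f_1,f_2\in\bbR^m$ and a unique $\theta\in[0,\pi/4]$. For the standard pair, the stabilizer is
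\begin{align*}
H_0&=O(1)\times O(m-1)\times C_2&&\text{if }\theta=0,\\
H_1&=\{(g\oplus h,\det g):g\in O(2),\ h\in O(m-2)\}&&\text{if }\theta=\pi/4,\\
H_{01}&=\{(g\oplus h,\det g):g\in O(1)^2,\ h\in O(m-2)\}&&\text{otherwise.}
\end{align*}
Thus $\bbC P^{m-1}$ is equivariantly the double mapping cylinder of
\[
K/H_0\longleftarrow K/H_{01}\longrightarrow K/H_1.
\]

Let $Y$ be a connected Real space, and put $Z=BO(m)\times Y=BK\times_{BC_2}Y$. Let $Z'\to Z$ be the associated bundle with fiber $\bbC P^{m-1}$. Then $Z'$ is the homotopy pushout of $Z_0\leftarrow Z_{01}\to Z_1$, where $Z_\bullet=BH_\bullet\times_{BC_2}Y$. Put $Y'=BO(m-2)\times Y$. Writing $g\in O(1)^2$ as $\pm\diag(1,\det g)$, we have
\[
Z_0=BO(1)\times BO(m-1)\times Y,\qquad Z_1=Y'[1],\qquad Z_{01}=BO(1)\times Y'.
\]
The map $Z_{01}\to Z_1$ is the map over $Y'$ which classifies the Real line bundle $\lambda\otimes\bbC$, where $\lambda$ is the sign character of $O(1)$.

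\begin{lemma}\label{lem:split}
A twist on $Z$ which is trivial on both $Z_0$ and $Z_1$ is trivial.
\end{lemma}

\begin{proof}
Let $L$ be such a twist. By Leray--Hirsch, $E^0(Z_{01})$ is generated as an $E^0(Y')$-module by the powers of $x(\lambda\otimes\bbC)$. This class extends to $Z_1$, so $E^0(Z_1)\to E^0(Z_{01})$ is surjective. As $L$ is trivial on $Z_1$, the map $L^0(Z_1)\to L^0(Z_{01})$ is also surjective.

By Mayer--Vietoris, a Thom class on $Z_0$ therefore extends to a class $U\in L^0(Z')$. As $Z'$ is connected, $U$ is a Thom class. Let $\ell$ be the tautological Real line bundle on $Z'$. By Leray--Hirsch,
\[
U=\sum_{i=0}^{m-1}U_i\,x(\ell)^i,\qquad U_i\in L^0(Z).
\]
As $x(\ell)$ vanishes on points, $U_0$ generates a stalk. So $U_0$ is a Thom class on $Z$.
\end{proof}

\begin{prop}\label{prop:detect}
For all $j\geq0$, the restriction $P(BG\times Y_0[j])\to P(BA\times Y_0)$ is injective.
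\end{prop}

\begin{proof}
We induct on $\dim G$, for all $j$ at once. If $\dim G=0$, then $G=A$ and this is Lemma \ref{lem:tori}. Otherwise $G=O(m)\times G'$ with $m\geq2$. Let $L$ be in the kernel. We verify the hypotheses of Lemma \ref{lem:split} with $Y=BG'\times Y_0[j]$.

We have $Z_0=BG_0\times Y_0[j]$, where $G_0=O(1)\times O(m-1)\times G'$ has smaller dimension than $G$ and the same diagonal subgroup. So $L$ is trivial on $Z_0$ by induction.

We have $Z_1=BG_1\times Y_0[j+1]$, where $G_1=O(m-2)\times G'$. Let $A_1$ be the diagonal subgroup of $G_1$. The section $BC_2\to BO(2)$ is induced by $c\mapsto\diag(1,c)$. Hence the composite $BA_1\times Y_0\to Z_1\to Z$ factors, as a map of Real spaces, through $BA\times Y_0$. So $L$ is trivial on $BA_1\times Y_0$, and thus on $Z_1$ by induction.
\end{proof}

\subsection{Invariants}\label{ssec:end}

It remains to identify the image of the restriction to $A$.

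\begin{proof}[Proof of Theorem \ref{thm:G}]
Let $R$ be $E$ or $EO$, and let $W=\prod_i\Sigma_{m_i}$, which acts on $A$ by conjugation in $G$. By Proposition \ref{prop:detect}, restriction embeds $\Pic(R;BG)$ in $\Pic(R;BA)^W$. The group $W$ permutes the summands of \eqref{eq:groups}, so the invariants are the direct sum of the cyclic groups generated by the orbit sums of the $e_S$. The class $\gamma^{j}(V_i-m_i)$ restricts to the $j$th elementary symmetric polynomial in the elements $\lambda-1$, where $\lambda$ runs through the coordinate characters of the $i$th block. So the orbit sums are, up to sign, the restrictions of the $\gamma_d$. This proves the surjectivity of $J$ and \ref{sss:twists}.

By Proposition \ref{prop:detect}, $V\in RO(G)$ is a period if and only if its restriction to $A$ is. Every elementary abelian $2$-subgroup of $G$ is conjugate into $A$, and $H^\ast(BG;\bbF_2)\to H^\ast(BA;\bbF_2)$ is injective. Thus \ref{sss:periods} follows from Theorem \ref{thm:A} and Lemma \ref{lem:RO}.
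\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
We may suppose that $X$ is connected. Then $\xi_1\otimes\cdots\otimes\xi_{n+2}$ is pulled back from an element
\[
V=\prod_{i=1}^{n+2}(V_{2i-1}-V_{2i})\in RO(G),
\]
where $G$ is a product of $2n+4$ orthogonal groups and each factor of $V$ has even dimension. If $g^2=1$, then $g$ has eigenvalues $\pm1$, so the character of each factor at $g$ is even. Thus $2^{n+2}$ divides $\chi_V(g)$, and $V$ is a period by Theorem \ref{thm:G}.

On the other hand, $\prod_{j=1}^{n+1}(1-\lambda_j)$ has rank zero over $BO(1)^{n+1}$, and it is not a period of $E$ by \eqref{eq:groups}. So it is not $E$-orientable.
\end{proof}

\end{document}
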